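\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title[An elementary proof of Shalom's conjecture for $\Sp(n,1)$]
{An elementary proof that $\Sp(n,1)$ has a proper $1$-cocycle for a uniformly bounded representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nishikawa proved that $\Sp(n,1)$ acts properly on a Hilbert space by affine maps whose linear parts are uniformly bounded. Both of his proofs rest on Cowling's theorem on uniformly bounded principal series. We give a short proof, for the same representation and the same cocycle, which uses only the standard decompositions of the group and the classical Sobolev embedding. The norm is obtained by integrating an ordinary local Sobolev norm over the group. The argument treats all simple Lie groups of real rank one at once, and it also shows that the Busemann cocycle is proper.
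\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a continuous representation of a locally compact group $G$ on a normed space $V$. A continuous map $b\colon G\to V$ is a $1$-cocycle if $b_{gh}=b_g+\pi(g)b_h$, that is, if $v\mapsto\pi(g)v+b_g$ is an action of $G$. The cocycle is proper if $\norm{b_g}$ tends to infinity with $g$, and $\pi$ is uniformly bounded if $\sup_g\norm{\pi(g)}<\infty$. We call a norm or seminorm Euclidean if it comes from a Hermitian form.

The groups $\SO_0(n,1)$ and $\SU(n,1)$ have proper cocycles for unitary representations (see \cite[Section 1.4]{Julg}, \cite[Chapter 3]{CCJJV}). For $\Sp(n,1)$ with $n\geq2$ and for $F_{4(-20)}$, property (T) rules this out. Shalom predicted that uniformly bounded representations behave differently.

\begin{conjecture*}[Shalom, see {\cite[Conjecture 35]{Nowak}}]
Every hyperbolic group has a proper $1$-cocycle for some uniformly bounded representation on a Hilbert space.
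\end{conjecture*}

Nishikawa \cite{Nishikawa} established the corresponding statement for $\Sp(n,1)$, and hence for its lattices. Our purpose is to give an elementary proof of his theorem. Let $P$ be a minimal parabolic subgroup of $G$, and let $W_0=\Omega^{\mathrm{top}}_{\int=0}(G/P)$ be the space of smooth top-degree forms of integral zero.

\begin{introtheorem}[Theorem \ref{thm-main}]\label{intro-main}
Let $G$ be a connected simple Lie group of real rank one with finite center, for instance $\SO_0(n,1)$, $\SU(n,1)$ or $\Sp(n,1)$ with $n\geq2$. The space $W_0$ carries a Euclidean norm which makes the natural representation $\pi$ of $G$ continuous and uniformly bounded, and which makes the $1$-cocycle $b$ of the extension
\begin{equation}\label{eq-ext}
0\to W_0\to\Omega^{\mathrm{top}}(G/P)\to\bC\to0
\end{equation}
proper. Consequently, every closed subgroup of a finite product of such groups has a proper $1$-cocycle for a uniformly bounded representation on a Hilbert space.
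\end{introtheorem}

In \cite{Nishikawa}, where the three classical families are treated, the norm comes from Cowling's theorem \cite{Cowling}, applied to a principal series attached to the horizontal distribution on $G/P$. That theorem depends on the analysis of powers of the sub-Laplacian on groups of Heisenberg type. Properness is then deduced either from a theorem of Shalom \cite{Shalom} or from the failure of a critical subelliptic Sobolev embedding. We use none of these results.

Here is an outline of the proof, which occupies Section \ref{sec-proof}. Let $p\in G/P$ be the point fixed by $P=MAN$. We measure $g\mu$ in an ordinary Sobolev norm of large negative order, ignoring a ball around $gp$, and we define $\norm{\mu}^2$ by integrating the square of the result over $g\in G$. This norm is $P$-invariant by construction. By the Bruhat decomposition, only the Weyl element $w$ remains to be bounded. Its effect is to move the ignored ball from $gp$ to $gwp$. These two points are close together unless $g^{-1}K$ lies near the geodesic joining $p$ to $wp$, so it is enough to estimate an integral over $A$. That estimate is a Hardy-type inequality, and it holds because a smooth function becomes nearly constant when it is magnified at a point. The same inequality shows that $b$ is proper.

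In Section \ref{sec-Busemann} we recover the second theorem of \cite{Nishikawa} by duality. Write $Z=G/K$ for the symmetric space and $o$ for its base point.

\begin{introtheorem}[Lemma \ref{lem-growth}, Theorem \ref{thm-Busemann}]
With $G$ and the norm as above, $\norm{b_g}^2$ is comparable to $d_Z(o,go)$ outside a compact subset of $G$. For the dual Euclidean norm on $C^\infty(G/P)/\bC1$, the natural representation is continuous and uniformly bounded, and the Busemann cocycle is continuous and proper.
\end{introtheorem}

Several ingredients have earlier sources. The cocycle $b$ is Julg's \cite{Julg}, and the idea of using it for $\Sp(n,1)$ with a non-invariant norm is Nishikawa's. Starting from a $P$-invariant norm and bounding $w$ is the classical strategy, see \cite{Cowling, ACD}. Boucher and \v{S}pakula \cite{BS} formulate it as a comparison of norms indexed by boundary points, and carry it out for hyperbolic groups and Sobolev spaces of order less than one. Gartland and Zheng \cite{GZ} use a base point and a contraction estimate to obtain proper uniformly Lipschitz actions of hyperbolic groups on $\ell^r$, for $r$ in a range determined by the conformal dimension of the boundary. Our norm is a square function built from a supremum over test functions, as in Wilson's work \cite{Wilson}, and Lemma \ref{lem-contract} has the form of a Lasota--Yorke inequality \cite{LY}. Cocycles of square-root growth for $\Sp(n,1)$ were obtained from Nishikawa's theorem by Boucher and Gr\"utzner \cite{BG}.

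\section{Preliminaries}\label{sec-prelim}

From now on $G$ is as in Theorem \ref{intro-main}. We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ which depends only on $G$ and on auxiliary choices that have been fixed. In particular, $C$ never depends on the form or the function being estimated. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\subsection*{The group and its boundary}
The following structure theory can be found in \cite[Chapters VI--VIII]{Knapp}. Let $K$ be a maximal compact subgroup and $P=MAN$. Parametrize $A=\{a_t\}_{t\in\R}$ so that the eigenvalues of $\Ad(a_t)$ on $\mathfrak n$ are $e^t$ and possibly $e^{2t}$. Let $w\in K$ represent the non-trivial element of the Weyl group, so that $wa_tw^{-1}=a_{-t}$. The boundary $S=G/P$ is a sphere, of dimension $D$ say. The points $p=eP$ and $q=wP$ are fixed by $A$ and exchanged by $w$. We fix a $K$-invariant Riemannian metric on $S$, scaled so that its distance $d$ satisfies $d(p,q)=2$.

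\begin{itemize}
\item \emph{Iwasawa decomposition.} The groups $G$ and $N$ are unimodular. Each $g\in G$ is uniquely of the form $kna_t$, and $dg=dk\,dn\,dt$ is a Haar measure. We give $K$ mass one.
\item \emph{Bruhat decomposition.} We have $G=P\cup PwP$, and $n\mapsto nq$ is a diffeomorphism from $N$ onto $S\setminus\{p\}$.
\item \emph{Cartan decomposition.} Each $g\in G$ is of the form $ka_sk'$ with $k,k'\in K$ and a unique $s=\ell(g)\geq0$. We scale the metric of $Z$ so that $\ell(g)=d_Z(o,go)$.
\end{itemize}
We also have $\ell(na_t)\geq|t|$. Indeed, for the usual $K$-invariant inner product on $\mathfrak g$ we have $\norm{\Ad(g)}=e^{c\ell(g)}$ with $c=1$ or $2$, while $\Ad(na_t)$ is triangular and has the eigenvalue $e^{c|t|}$.

The map $X\mapsto w\exp(X)q$ identifies $\mathfrak n$ with $S\setminus\{q\}$. Choosing a basis of root vectors, we get a chart $S\setminus\{q\}=\R^D$ in which $p=0$ and
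\begin{equation}\label{eq-chart}
a_tx=(e^{-\lambda_1t}x_1,\dots,e^{-\lambda_Dt}x_D),\qquad\lambda_i\in\{1,2\}.
\end{equation}
Let $B$ be the open unit ball of this chart. By \eqref{eq-chart} and its conjugate under $w$, for fixed compact sets $E\subset S\setminus\{q\}$ and $E'\subset S\setminus\{p\}$ we have
\begin{equation}\label{eq-dynamics}
d(a_tx,p)\lesssim e^{-t},\qquad d(a_{-t}x',q)\lesssim e^{-t}\qquad(x\in E,\ x'\in E',\ t\geq0).
\end{equation}

\subsection*{Forms and the cocycle}
Let $\nu$ be the $K$-invariant volume form of total mass one. As $G$ preserves the orientation of $S$, we may regard a top-degree form as a complex measure $\mu=\phi\nu$ with $\phi\in C^\infty(S)$. Then $\pi(g)\mu$ is the push-forward $g\mu$, given by $(g\mu)(f)=\mu(f\circ g)$. We write $|\mu|$ for the total variation measure and put $\norm{\mu}_\infty=\sup|\phi|$. The cocycle of \eqref{eq-ext} is
\[
b_g=\nu-g\nu\in W_0.
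\]
Another lift of $1\in\bC$ changes $b$ by a coboundary. This does not affect properness when $\pi$ is uniformly bounded.

\subsection*{Local Sobolev norms}
Let $\norm{f}_H^2=\sum_{j=0}^{2D}\norm{\nabla^jf}^2_{L^2(S)}$ be the ordinary Sobolev norm of order $2D$ on $C^\infty(S)$. It is $K$-invariant. We use its standard properties \cite[Chapter 4]{Taylor}: it can be computed, up to equivalence, in charts; multiplication by a fixed smooth function is bounded; composition with $g$ is bounded, uniformly for $g$ in a compact subset of $G$; and
\begin{equation}\label{eq-Sobolev}
\norm{f}_{C^D(S)}\lesssim\norm{f}_H,
\end{equation}
by the Sobolev embedding theorem, since $2D>D+D/2$.

For an open set $U\subset S$ and a top-degree form $\mu$, put
\[
[\mu]_U=\sup\{\,|\mu(f)| : f\in C^\infty(S),\ f=0\text{ outside }U,\ \norm{f}_H\leq1\,\},\qquad[\mu]=[\mu]_S.
\]
This is the norm of a linear functional on a pre-Hilbert space, so it is a Euclidean seminorm in $\mu$. It increases with $U$, and $[\,\cdot\,]$ is a norm. The properties above give, with constants independent of $U$,
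\begin{gather}
[k\mu]_{kU}=[\mu]_U\quad(k\in K),\qquad[g\mu]_{gU}\asymp[\mu]_U\quad(g\text{ in a fixed compact set}),\label{eq-move}\\
[\mu]_U\lesssim|\mu|(U).\label{eq-mass}
\end{gather}
In particular, $[g\mu]_U$ is a continuous function of $g$.

\section{An elementary proof of Shalom's conjecture for $\Sp(n,1)$}\label{sec-proof}

For $\xi\in S$ and $0<r\leq1$, let $U_r(\xi)=\{x\in S: d(x,\xi)>r\}$. The set $U_r=U_r(p)$ is a neighborhood of $q$ with compact closure in $S\setminus\{p\}$. For $\mu\in W_0$, define
\[
I_r(\mu)=\int_G[g\mu]^2_{U_r(gp)}\,dg=\int_\R\int_N[na_t\mu]^2_{U_r}\,dn\,dt,
\qquad\norm{\mu}=I_1(\mu)^{1/2}.
\]
The two integrals agree by the Iwasawa decomposition and \eqref{eq-move}, because $NA$ fixes $p$.

\begin{theorem}\label{thm-norm}
For all $\mu\in W_0$ and $g\in G$ we have
\begin{enumerate}
\item $\norm{\mu}\lesssim\norm{\mu}_\infty$;
\item $\int_\R[a_t\mu]^2\,dt\lesssim\norm{\mu}^2$;
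\item $\norm{g\mu}\lesssim\norm{\mu}$.
\end{enumerate}
\end{theorem}

We first deduce the main theorem from these three inequalities.

\begin{theorem}\label{thm-main}
The function $\norm{\cdot}$ is a Euclidean norm on $W_0$ for which $\pi$ is continuous and uniformly bounded. The cocycle $b$ is continuous and proper; in fact $\norm{b_g}^2\gtrsim\ell(g)$ when $\ell(g)$ is large. Every closed subgroup of a finite product of groups as in Theorem \ref{intro-main} has a proper $1$-cocycle for a uniformly bounded representation on a Hilbert space.
\end{theorem}

\begin{proof}
The function $\norm{\cdot}^2$ is an integral of positive semidefinite Hermitian forms. It is finite by (1) and definite by (2). By (3), $\pi$ is uniformly bounded. The maps $g\mapsto g\mu$ and $g\mapsto b_g$ are continuous for $\norm{\cdot}_\infty$, hence for $\norm{\cdot}$ by (1). Together with (3), this makes $\pi$ a continuous representation on $W_0$ and on its completion.

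If $g=ka_sk'$ with $s=\ell(g)$, then $b_g=kb_{a_s}$, so $\norm{b_g}\asymp\norm{b_{a_s}}$. Fix $f\in C^\infty(S)$ with $f(p)=1$ and $f(q)=0$, and put $F(t)=(a_t\nu)(f)$. By \eqref{eq-dynamics} and dominated convergence, $F(t)\to1$ as $t\to+\infty$ and $F(t)\to0$ as $t\to-\infty$. So there is $R>0$ such that
\[
|(a_tb_{a_s})(f)|=|F(t)-F(t+s)|\geq\tfrac12\qquad\text{whenever }R-s\leq t\leq-R.
\]
For these $t$ we have $[a_tb_{a_s}]\geq1/(2\norm{f}_H)$. Hence (2) gives $\norm{b_{a_s}}^2\gtrsim s-2R$.

For a product of groups, take the direct sum of the completed representations and of the cocycles. The resulting cocycle is proper, and so is its restriction to any closed subgroup.
\end{proof}

It remains to prove Theorem \ref{thm-norm}. We take the three inequalities in turn.

\subsection*{Finiteness}

\begin{lemma}\label{lem-decay}
For $\mu\in W_0$ and $g\in G$, we have $[g\mu]\lesssim e^{-\ell(g)/2}\norm{\mu}_\infty$.
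\end{lemma}

\begin{proof}
Both $[\,\cdot\,]$ and $\norm{\cdot}_\infty$ are $K$-invariant, so we may assume $g=a_{2s}$ with $s\geq0$. By \eqref{eq-dynamics}, the set $a_{-s}(S\setminus B)$ lies within distance $O(e^{-s})$ of $q$, so its $\nu$-measure is $O(e^{-s})$. Any point $x$ outside this set has $gx\in a_sB$, so $d(gx,p)\lesssim e^{-s}$. Since $\mu$ has integral zero, \eqref{eq-Sobolev} gives, for $\norm{f}_H\leq1$,
\[
|(g\mu)(f)|=\Big|\int_S\big(f(gx)-f(p)\big)\,d\mu(x)\Big|
\lesssim\norm{\mu}_\infty\int_Sd(gx,p)\,d\nu(x)\lesssim e^{-s}\norm{\mu}_\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-norm} (1)]
The set $\{n\in N: nx\in U_1\}$ is empty for $x=p$. For any other $x\in S$ it is a right translate of the relatively compact set $\{n: nq\in U_1\}$. So its Haar measure is bounded independently of $x$. By \eqref{eq-mass} and Fubini's theorem,
\[
\int_N[na_t\mu]_{U_1}\,dn\lesssim\int_N|a_t\mu|(n^{-1}U_1)\,dn\lesssim|a_t\mu|(S)=|\mu|(S).
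\]
Therefore
\begin{equation}\label{eq-Lambda}
\norm{\mu}^2\lesssim|\mu|(S)\,\Lambda(\mu),\qquad\text{where}\quad
\Lambda(\mu)=\int_\R\sup_{n\in N}\,[na_t\mu]\,dt.
\end{equation}
We have $|\mu|(S)\leq\norm{\mu}_\infty$. Lemma \ref{lem-decay} and $\ell(na_t)\geq|t|$ give $\Lambda(\mu)\lesssim\norm{\mu}_\infty$.
\end{proof}

\subsection*{A Hardy-type inequality}
The radius of the ignored ball does not matter.

\begin{lemma}\label{lem-radius}
For each fixed $0<r\leq1$, we have $I_r(\mu)\lesssim\norm{\mu}^2$ on $W_0$.
\end{lemma}

\begin{proof}
By \eqref{eq-dynamics}, there is $a\in A$ with $aU_r\subset U_1$. Then $[na_t\mu]_{U_r}\lesssim[ana_t\mu]_{U_1}$ by \eqref{eq-move}. Now square and integrate. The substitution $na_t\mapsto ana_t=(ana^{-1})(aa_t)$ only multiplies $dn\,dt$ by a constant.
\end{proof}

The next lemma is the key step. It controls what happens inside the ignored ball.

\begin{lemma}\label{lem-contract}
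There are $T,C>0$ and $0<r\leq1$ such that, for all $\mu\in W_0$,
\[
[\mu]\leq\tfrac12[a_{-T}\mu]+C[\mu]_{U_r}.
\]
\end{lemma}

\begin{proof}
Let $\norm{f}_H\leq1$ and put $h=f-f(p)$. Then $\mu(f)=\mu(h)$ and $\norm{h}_H\lesssim1$. We claim that, in the chart \eqref{eq-chart},
\begin{equation}\label{eq-zoom}
\norm{\partial^\beta(h\circ a_t)}_{L^2(B)}\lesssim e^{-t}\qquad(t\geq0,\ |\beta|\leq2D).
\end{equation}
Note that $a_tB\subset B$ and $|\partial^\beta(h\circ a_t)|\leq e^{-|\beta|t}\,|(\partial^\beta h)\circ a_t|$. There are three cases.
\begin{itemize}
\item If $\beta=0$, then $h(0)=0$ and \eqref{eq-Sobolev} give $|h(a_tx)|\lesssim|a_tx|\leq e^{-t}$ on $B$.
\item If $1\leq|\beta|\leq D$, then $|\partial^\beta h|\lesssim1$ on $B$ by \eqref{eq-Sobolev}.
\item If $|\beta|>D$, we change variables. As $\det a_t\geq e^{-2Dt}$, the left side of \eqref{eq-zoom} is at most $e^{(D-|\beta|)t}\norm{\partial^\beta h}_{L^2(B)}\lesssim e^{-t}$.
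\end{itemize}
This proves the claim.

Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $p$. By \eqref{eq-zoom} and the Leibniz rule, there is $T>0$, independent of $f$, such that $u=\chi\cdot(h\circ a_T)$ satisfies $\norm{u}_H\leq\frac12$. Write
\[
h=u\circ a_{-T}+v,\qquad v=(1-\chi\circ a_{-T})\,h.
\]
The smooth function $1-\chi\circ a_{-T}$ is independent of $f$ and vanishes near $p$. So $v$ vanishes outside $U_r$ and $\norm{v}_H\leq C$, with $r$ and $C$ independent of $f$. Thus
\[
|\mu(f)|\leq|(a_{-T}\mu)(u)|+|\mu(v)|\leq\tfrac12[a_{-T}\mu]+C[\mu]_{U_r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-norm} (2)]
Apply Lemma \ref{lem-contract} to $a_t\mu$ and take norms in $L^2(\R,dt)$. The functions $[a_t\mu]$ and $[a_{t-T}\mu]$ have the same norm, which is finite by Lemma \ref{lem-decay}. So the term with the factor $\frac12$ can be absorbed, and
\[
\int_\R[a_t\mu]^2\,dt\leq4C^2\int_\R[a_t\mu]^2_{U_r}\,dt.
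\]
Fix a compact neighborhood $L$ of the identity in $N$. The set $L\overline{U_r}$ is compact and misses $p$, so it lies in some $U_{r'}$. By \eqref{eq-move}, $[a_t\mu]_{U_r}\lesssim[na_t\mu]_{U_{r'}}$ for all $n\in L$. Squaring and integrating over $L\times\R$ gives $\int_\R[a_t\mu]^2_{U_r}\,dt\lesssim I_{r'}(\mu)$. Lemma \ref{lem-radius} finishes the proof.
\end{proof}

\subsection*{Uniform boundedness}

\begin{proof}[Proof of Theorem \ref{thm-norm} (3)]
Since $dg$ is right-invariant, for any $g_0\in G$ we have
\[
\norm{g_0\mu}^2=\int_G[g\mu]^2_{U_1(gg_0^{-1}p)}\,dg.
\]
So $P$ acts isometrically. As $G=P\cup PwP$, it suffices to bound $w$. Since $w^{-1}p=q$ and $A$ fixes $q$, the formula reads
\[
\norm{w\mu}^2=\int_\R\int_N[na_t\mu]^2_{U_1(nq)}\,dn\,dt.
\]
The set $L'=\{n\in N: d(nq,p)\geq\frac12\}$ is compact. For $n\notin L'$, the triangle inequality gives $U_1(nq)\subset U_{1/2}$. For $n\in L'$, we have $[na_t\mu]_{U_1(nq)}\leq[na_t\mu]\lesssim[a_t\mu]$ by \eqref{eq-move}. Hence
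\[
\norm{w\mu}^2\lesssim I_{1/2}(\mu)+\int_\R[a_t\mu]^2\,dt\lesssim\norm{\mu}^2,
\]
by Lemma \ref{lem-radius} and (2).
\end{proof}

This completes the proof of Theorem \ref{intro-main}.

\section{Properness of the Busemann cocycle}\label{sec-Busemann}

We begin by showing that the lower bound in Theorem \ref{thm-main} is sharp.

\begin{lemma}\label{lem-growth}
We have $\norm{b_g}^2\asymp\ell(g)$ when $\ell(g)$ is large.
\end{lemma}

\begin{proof}
The seminorm $\Lambda$ of \eqref{eq-Lambda} is $A$-invariant, and it is bounded on $\{b_{a_\tau}:0\leq\tau\leq1\}$. So the cocycle identity gives $\Lambda(b_{a_s})\lesssim1+s$ for $s\geq0$. Since $|b_{a_s}|(S)\leq2$, we get $\norm{b_{a_s}}^2\lesssim1+s$ from \eqref{eq-Lambda}. Finally, $\norm{b_g}\asymp\norm{b_{a_s}}$ for $s=\ell(g)$.
\end{proof}

Identify $S$ with the ideal boundary of $Z$. The unit-speed geodesic $t\mapsto a_to$ then runs from $q$ to $p$. The Busemann cocycle
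\[
\gamma_{x,y}(z)=\lim_{z'\to z}\big(d_Z(z',y)-d_Z(z',x)\big)\qquad(x,y\in Z,\ z\in S)
\]
is smooth in $(x,y,z)$. It satisfies $\gamma_{x,y}+\gamma_{y,y'}=\gamma_{x,y'}$ and $\gamma_{gx,gy}=\gamma_{x,y}\circ g^{-1}$ (see \cite[Section 3.1]{CCJJV}). For $f\in C^\infty(S)$, put
\[
\norm{f}_*=\sup\{\,|\mu(f)|:\mu\in W_0,\ \norm{\mu}\leq1\,\}.
\]

\begin{theorem}\label{thm-Busemann}
The function $\norm{\cdot}_*$ is a Euclidean norm on $C^\infty(S)/\bC1$ for which the natural representation of $G$ is continuous and uniformly bounded. The cocycle $\gamma$ is continuous for this norm, and $\norm{\gamma_{x,y}}_*^2\gtrsim d_Z(x,y)$ when $d_Z(x,y)$ is large.
\end{theorem}

\begin{proof}
By \eqref{eq-move} and Theorem \ref{thm-norm} (2), $[\mu]^2\lesssim\int_0^1[a_t\mu]^2\,dt\lesssim\norm{\mu}^2$. Hence $\norm{f}_*\lesssim\norm{f}_H$. So $\norm{\cdot}_*$ is finite, and $g\mapsto f\circ g^{-1}$ and $\gamma$ are continuous. The seminorm $\norm{\cdot}_*$ vanishes exactly on the constants. By duality it is Euclidean and the representation is uniformly bounded, hence also continuous.

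Every pair $(x,y)$ is a translate of $(o,a_so)$ with $s=d_Z(x,y)$, so it suffices to treat these pairs. Let $\kappa=\frac{d}{dt}\big|_{t=0}\gamma_{o,a_to}\in C^\infty(S)$. Then $\kappa(p)=-1$, $\kappa(q)=1$ and $\gamma_{o,a_so}=\int_0^s\kappa\circ a_{-t}\,dt$. By \eqref{eq-dynamics}, the function $F(t)=(a_t\nu)(\kappa)$ tends to $\mp1$ as $t\to\pm\infty$. Therefore, as $s\to+\infty$,
\[
b_{a_s}(\gamma_{o,a_so})=\int_0^s\big(F(-t)-F(s-t)\big)\,dt=\int_0^s\big(F(-t)-F(t)\big)\,dt\sim2s.
\]
Dividing by $\norm{b_{a_s}}\asymp\sqrt s$ gives $\norm{\gamma_{o,a_so}}_*\gtrsim\sqrt s$ for large $s$.
\end{proof}

\end{document}
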